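# The Leray-deconvolution limit by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Layton and Lewandowski proved that, for a fixed filter radius, solutions of the Leray-deconvolution model converge along a subsequence to a Leray weak solution of the periodic Navier–Stokes equations as the deconvolution order tends to infinity. We give a short, self-contained proof. We take one weak limit, of the right-hand sides rather than of the solutions. Strong convergence of the solutions then follows by dominated convergence, because $\sum_{k\in\mathbb Z^3\setminus\{0\}}|k|^{-4}<\infty$. The majorant comes from the energy inequality for a single Fourier mode of the heat equation. The same inequality gives existence, uniqueness and regularity for the model.

## 1. The theorem

Let $\Omega=(\mathbb R/2\pi\mathbb Z)^3$, with measure normalized to have total mass one. Write mean-zero fields as $v=\sum_k v_ke^{ik\cdot x}$, where $k$ always runs over $\mathbb Z^3\setminus\{0\}$. Let $V_s$ (called $\mathbf H_s$ in [LL]) be the space of real, mean-zero, divergence-free fields with
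$$\|v\|_s^2=\sum_k|k|^{2s}|v_k|^2<\infty .$$
Thus $\|v\|:=\|v\|_0$ is the $L^2$ norm and $\|v\|_1=\|\nabla v\|_{L^2}$. We write $(\cdot,\cdot)$ for the $L^2$ inner product and the dualities extending it. We abbreviate $L^p(0,T;V_s)$ to $L^pV_s$ and $C([0,T];V_s)$ to $CV_s$.

Fix $\nu,\delta,T>0$ and data
$$u^0\in V_0,\qquad f\in L^2V_{-1}.$$
Let $G=(I-\delta^2\Delta)^{-1}$. Filtering followed by van Cittert deconvolution of order $N\ge0$ is the operator $H_N=\sum_{n=0}^N(I-G)^nG$. It multiplies the $k$th coefficient by
$$h_N(k)=1-\Big(\frac{\delta^2|k|^2}{1+\delta^2|k|^2}\Big)^{N+1}.$$
Clearly
$$0\le h_N(k)\le1,\qquad \lim_{N\to\infty}h_N(k)=1\quad\text{for each }k. \tag{1}$$

The **Leray-deconvolution model** is
$$\partial_tw+(H_Nw\cdot\nabla)w-\nu\Delta w+\nabla q=H_Nf,\qquad w(0)=H_Nu^0. \tag{2}$$
A solution is a pair $(w,q)$ satisfying (2) in distributions, with $w\in L^\infty V_0\cap L^2V_1$, $\partial_tw\in L^2V_{-1}$, and $q\in L^2((0,T)\times\Omega)$ of zero spatial mean.

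**Proposition** ([LL, Theorem 3.1]). *For each $N$, problem (2) has a unique solution $(w^N,q^N)$. Moreover $w=w^N$ belongs to $CV_1\cap L^2V_2$, and for all $t\in[0,T]$,*
$$\|w(t)\|^2+2\nu\int_0^t\|w\|_1^2=\|H_Nu^0\|^2+2\int_0^t(H_Nf,w). \tag{3}$$

**Main Theorem** ([LL, Theorem 3.2]). *A subsequence of $(w^N)$ converges, strongly in $L^2V_0$ and weakly in $L^2V_1$, to a weak solution $u$ of the Navier–Stokes equations. That is:*

**(i)** $u\in L^\infty V_0\cap L^2V_1$.

**(ii)** *For every smooth divergence-free $\phi$ on $[0,T]\times\Omega$ with $\phi(T)=0$,*
$$\int_0^T\Big[-(u,\partial_t\phi)+\nu(\nabla u,\nabla\phi)+((u\cdot\nabla)u,\phi)\Big]=(u^0,\phi(0))+\int_0^T(f,\phi).$$

**(iii)** *For every $t\in[0,T]$,*
$$\|u(t)\|^2+2\nu\int_0^t\|u\|_1^2\le\|u^0\|^2+2\int_0^t(f,u).$$

**(iv)** $\|u(t)-u^0\|\to0$ *as* $t\downarrow0$.

Conditions (i)–(iv) are Definition 3.1 of [LL], with the misprinted sign of the initial term in (ii) corrected. We prove both results in full.

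## 2. Earlier proofs and what is new

The difficulty in the Main Theorem is strong convergence. The earlier proofs that I know obtain it by combining a uniform estimate of time regularity with a compactness criterion.

- **Layton and Lewandowski** [LL] use Sobolev interpolation to bound $\partial_tw^N$ in $L^{8/5}V_{-2}$, and then apply the Aubin–Lions lemma. They extract further subsequences and prove weak continuity in time, in order to pass from almost every $t$ to every $t$ in (iii). Ali [A, §7] treats a fractional-filter version of the model.
- **Self-contained substitutes for Aubin–Lions** are known for other approximations. They use mollification [CDD, Appendix A], or a space-time Fourier transform and Rellich's theorem [LR, Lemma 8].
- **Hopf's method** [H] is the most elementary one I know, and is the benchmark here. It was written for Galerkin approximations but transfers to (2). One proves equicontinuity of each mode and applies Arzelà–Ascoli with a diagonal extraction. One then controls high frequencies separately by Friedrichs' inequality. A recent formalization of the two-dimensional theory [W] also takes this route.

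**What is new** is a proof that needs neither a separate time-regularity estimate nor a criterion for strong compactness.

| Task | [LL] | Hopf's method | This paper |
|---|---|---|---|
| Uniform time regularity | Bound on $\partial_tw^N$ by interpolation | Modulus of continuity for each mode | No separate estimate |
| Extraction | Several successive subsequences | Arzelà–Ascoli for each mode, then a diagonal | One weak limit in a Hilbert space |
| Strong convergence | Aubin–Lions | Frequency splitting (Friedrichs) | Dominated convergence |

Their place is taken by inequality $(\star)$ below. This is the usual energy estimate for the heat equation before it is summed over $k$, and we need it anyway to solve the model. Apart from Fourier series and Cauchy–Schwarz, the paper uses Fatou's lemma, dominated convergence, the contraction principle, and one application of weak compactness of a Hilbert ball. The shortcut relies on the dimension being at most three, whereas Hopf's method does not.

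**Credit for ingredients.** Biryuk and Craig [BC, §2.1] used the single-mode energy identity to prove $\int_0^T|u_k|^2\le C|k|^{-4}$ for Navier–Stokes solutions, under extra hypotheses on the data. Their purpose was to bound energy spectra. Our majorant is a version of their estimate for general data, and our observation is that it replaces the compactness lemma. That Duhamel operators can be compact is a classical idea [BHV], though we use no theorem about it. Steps 3 and 4 below are standard. In §5, solving the regularized equation by iteration follows Leray [L], and the cutoff is a standard device.

## 3. Preliminaries

**The energy bound.** Suppose $w$ satisfies (3). By (1), $2(H_Nf,w)\le\nu^{-1}\|f\|_{-1}^2+\nu\|w\|_1^2$. Hence, for all $t$,
$$\|w(t)\|^2+\nu\int_0^t\|w\|_1^2\le E:=\|u^0\|^2+\frac1\nu\int_0^T\|f\|_{-1}^2. \tag{4}$$

**One mode of the heat equation.** Put $\lambda_k=\nu|k|^2$. For $a\in V_0$ and $g\in L^2V_{-2}$, define $v=S(a,g)$ by its coefficients
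$$v_k(t)=e^{-\lambda_kt}a_k+\int_0^te^{-\lambda_k(t-r)}g_k(r)\,dr. \tag{5}$$
Thus $v_k$ is the unique absolutely continuous solution of $v_k'+\lambda_kv_k=g_k$ with $v_k(0)=a_k$. Multiplying this equation by $2\overline{v_k}$, taking real parts and integrating gives
$$|v_k(t)|^2+2\lambda_k\int_0^t|v_k|^2=|a_k|^2+2\operatorname{Re}\int_0^tg_k\cdot\overline{v_k}. \tag{6}$$
Since $2|g_k||v_k|\le\lambda_k^{-1}|g_k|^2+\lambda_k|v_k|^2$, we obtain
$$|v_k(t)|^2+\lambda_k\int_0^t|v_k|^2\le|a_k|^2+\frac1{\lambda_k}\int_0^t|g_k|^2. \tag{$\star$}$$

**Removing the pressure.** Let $P$ be the Leray projector, which projects the $k$th coefficient orthogonally onto $k^\perp$. For $a=(a^1,a^2,a^3)$ and $v$ in $V_0$, put
$$B(a,v)=P\sum_{j=1}^3\partial_j(a^jv).$$
If $v\in V_1$, this equals $P[(a\cdot\nabla)v]$, since $\operatorname{div}a=0$. Applying $P$ to (2) and taking Fourier coefficients shows that every solution satisfies
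$$w=S\big(H_Nu^0,\;H_Nf-B(H_Nw,w)\big). \tag{7}$$

## 4. Proof of the Main Theorem

We use the solutions $w^N$ and the identity (3) from the Proposition, which is proved independently in §5. Put $g^N=H_Nf-B(H_Nw^N,w^N)$, so that $w^N=S(H_Nu^0,g^N)$.

**Step 1: a majorant.** A Fourier coefficient is bounded by the $L^1$ norm, and $\|(a\cdot\nabla)v\|_{L^1}\le\|a\|\,\|v\|_1$. Therefore
$$|g^N_k|\le|f_k|+\|w^N\|\,\|w^N\|_1 .$$
By (4),
$$\int_0^T|g_k^N|^2\le\gamma_k:=2\int_0^T|f_k|^2+\frac{2E^2}{\nu},
\qquad\text{and}\qquad\sum_k\frac{\gamma_k}{|k|^4}<\infty. \tag{8}$$
The series converges because $f\in L^2V_{-1}$ and $\sum_k|k|^{-4}<\infty$. Now $(\star)$ gives, for all $N$ and $t$,
$$|w^N_k(t)|^2+\lambda_k\int_0^t|w_k^N|^2\le c_k:=|u^0_k|^2+\frac{\gamma_k}{\lambda_k},
\qquad\text{and}\qquad\sum_k\frac{c_k}{\lambda_k}<\infty. \tag{9}$$

**Step 2: convergence.** By (8), $(g^N)$ is bounded in the Hilbert space $L^2V_{-2}$. Pass to a subsequence along which $g^N\rightharpoonup g$, and define
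$$u=S(u^0,g).$$
For fixed $k$ and $t$, the integral in (5) is a bounded linear map of $g\in L^2V_{-2}$ into $\mathbb C^3$. Together with (1), this gives
$$w^N_k(t)\to u_k(t)\qquad\text{for every $k$ and every }t\in[0,T]. \tag{10}$$
By Fatou's lemma, $u$ also satisfies the bounds (4) and (9). Its coefficients are continuous, so it is measurable, and (i) follows.

Consider
$$\int_0^T\|w^N-u\|^2=\sum_k\int_0^T|w_k^N-u_k|^2 .$$
Each integrand on the right tends to zero by (10) and is at most $4c_k$. So each term of the series tends to zero. The $k$th term is at most $4c_k/\lambda_k$, which is summable. So the sum tends to zero, and **$w^N\to u$ strongly in $L^2V_0$.**

The sequence is bounded in $L^2V_1$ by (4). It converges to $u$ when tested against fields with finitely many spatial modes, and these are dense. Hence $w^N\rightharpoonup u$ in $L^2V_1$.

**Step 3: the equation.** By (1) and dominated convergence, $H_N$ has norm at most one and tends strongly to the identity on every $V_s$ and $L^2V_s$. Thus $H_Nu^0\to u^0$ in $V_0$, $H_Nf\to f$ in $L^2V_{-1}$, and
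$$H_Nw^N-u=H_N(w^N-u)+(H_Nu-u)\to0\quad\text{in }L^2V_0 .$$
Testing (2) with $\phi$ as in (ii) gives
$$\int_0^T\Big[-(w^N,\partial_t\phi)+\nu(\nabla w^N,\nabla\phi)-((H_Nw^N\cdot\nabla)\phi,w^N)\Big]=(H_Nu^0,\phi(0))+\int_0^T(H_Nf,\phi).$$
The linear terms converge. So does the nonlinear term, because $\nabla\phi$ is bounded and both other factors converge strongly in $L^2V_0$. Finally, $-((u\cdot\nabla)\phi,u)=((u\cdot\nabla)u,\phi)$ whenever $u(t)\in V_1$. This proves (ii).

**Step 4: energy and initial value.** Fix any $t\in[0,T]$. The right side of (3) converges to the right side of (iii), since $H_Nf\to f$ in $L^2V_{-1}$ and $w^N\rightharpoonup u$ in $L^2V_1$. On the left side apply (10) and Fatou's lemma. This proves (iii).

Since $(f,u)\in L^1(0,T)$, (iii) gives $\limsup_{t\downarrow0}\|u(t)\|^2\le\|u^0\|^2$. By (5), $u_k(t)\to u^0_k$ as $t\downarrow0$, so Fatou's lemma gives $\liminf_{t\downarrow0}\|u(t)+u^0\|^2\ge4\|u^0\|^2$. Hence
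$$\|u(t)-u^0\|^2=2\|u(t)\|^2+2\|u^0\|^2-\|u(t)+u^0\|^2\longrightarrow0 .$$
This proves (iv). ∎

## 5. Proof of the Proposition

**Linear estimates.** Let $s\in\{0,1\}$, $a\in V_s$, $g\in L^2V_{s-1}$ and $v=S(a,g)$. Multiplying $(\star)$ by $|k|^{2s}$ and summing gives
$$\|v(t)\|_s^2+\nu\int_0^t\|v\|_{s+1}^2\le\|a\|_s^2+\frac1\nu\int_0^t\|g\|_{s-1}^2. \tag{11}$$
Inequality $(\star)$ also gives $\sum_k|k|^{2s}\sup_t|v_k(t)|^2<\infty$. So the Fourier series of $v$ converges in $V_s$ uniformly in $t$, and $v\in CV_s$. Moreover $\partial_tv=\nu\Delta v+g\in L^2V_{s-1}$. We may sum (6) over $k$, since all terms are absolutely summable by Cauchy–Schwarz. This gives
$$\|v(t)\|^2+2\nu\int_0^t\|v\|_1^2=\|a\|^2+2\int_0^t(g,v). \tag{12}$$

**The nonlinear term.** Fix $N$ and write $H=H_N$. Each operator $(I-G)^nG$ has symbol at most $(\delta|k|)^{-2}$, so $h_N(k)\le(N+1)(\delta|k|)^{-2}$. Hence $H:V_s\to V_{s+2}$ is bounded, and $K^2:=\sum_kh_N(k)^2<\infty$. By Cauchy–Schwarz,
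$$\|Ha\|_{L^\infty}\le\sum_kh_N(k)|a_k|\le K\|a\|.$$
Consequently, for $a,v\in V_0$, with $v\in V_1$ in the last two statements,
$$\|B(Ha,v)\|_{-1}\le K\|a\|\,\|v\|,\qquad\|B(Ha,v)\|\le K\|a\|\,\|v\|_1,\qquad(B(Ha,v),v)=0. \tag{13}$$
For smooth $v$, the last statement reads $\frac12\int_\Omega Ha\cdot\nabla|v|^2=0$, which holds because $\operatorname{div}Ha=0$. It extends to $V_1$ by density.

**Existence.** Let $\rho$ be the nearest-point projection of $V_0$ onto the ball $\{\|v\|\le\sqrt E\}$. It is 1-Lipschitz, and $\rho(v)$ is a scalar multiple of $v$. Put $F(v)=B(H\rho(v),\rho(v))$. By (13),
$$\|F(v)-F(\tilde v)\|_{-1}\le2K\sqrt E\,\|v-\tilde v\|,\qquad (F(v),v)=0\quad\text{for }v\in V_1 .$$
Define $\Phi(w)=S(Hu^0,Hf-F(w))$. By the linear estimates, $\Phi$ maps $CV_0$ into $CV_0\cap L^2V_1$, and
$$\|\Phi(w)(t)-\Phi(\tilde w)(t)\|^2\le L\int_0^t\|w-\tilde w\|^2,\qquad L=4K^2E/\nu .$$
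Iterating shows that $\Phi^n$ has Lipschitz constant at most $((LT)^n/n!)^{1/2}$ on $CV_0$. This is less than one for large $n$, so $\Phi$ has a unique fixed point $w$.

Since $(F(w),w)=0$, identity (12) is exactly (3). Hence (4) holds, so $\rho(w(t))=w(t)$ for all $t$. Therefore $w$ satisfies (7).

**Regularity and pressure.** We have $Hu^0\in V_1$, and $Hf-B(Hw,w)\in L^2V_0$ by (13). The linear estimates with $s=1$ give $w\in CV_1\cap L^2V_2$ and $\partial_tw\in L^2V_0$.

The field $z=(Hw\cdot\nabla)w$ lies in $L^2((0,T)\times\Omega)$ and has zero spatial mean. Given (7), equation (2) is equivalent to $\nabla q=-(I-P)z$. Its unique mean-zero solution is $q_k=i\,k\cdot z_k/|k|^2$. Since $|q_k|\le|z_k|$, this $q$ is square integrable.

**Uniqueness.** Any solution of (2) satisfies (7). By (13) and the linear estimates, it lies in $CV_0$ and satisfies (3), hence (4). It is therefore a fixed point of $\Phi$, and so equals $w$. The pressure is then determined as above. ∎

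## 6. A by-product: varying both parameters

Section 4 used only the two properties (1) of the symbols. It therefore also covers the limit $\delta\to0$, which [LL] leaves to the reader. It further answers the qualitative part of the question about joint limits raised in the conclusions of [LL].

**Corollary.** *Let $w^{(j)}$ solve (2) with parameters $\delta_j>0$ and $N_j\ge0$. The conclusion of the Main Theorem holds for $(w^{(j)})$, for all data $(u^0,f)$, if and only if*
$$\liminf_{j\to\infty}\frac{\delta_j^2}{N_j+1}=0 .$$

*Proof.* Put $y=(\delta|k|)^{-2}$, so that $1-h_N(k)=(1+y)^{-(N+1)}$. From $(N+1)y\le(1+y)^{N+1}\le e^{(N+1)y}$ we get
$$\exp\Big(-\frac{N+1}{\delta^2|k|^2}\Big)\le1-h_N(k)\le\frac{\delta^2|k|^2}{N+1}.$$
If the lower limit is zero, then (1) holds along a subsequence, and §4 applies unchanged.

Otherwise $\delta_j^2/(N_j+1)\ge c>0$ for all $j$. Take $f=0$ and $u^0=(\sin x_2,0,0)$. The nonlinear term vanishes on multiples of $u^0$, so
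$$w^{(j)}(t)=\theta_je^{-\nu t}u^0,\qquad 0\le\theta_j\le1-e^{-1/c},$$
where $\theta_j$ is the symbol at $|k|=1$. Any subsequential limit in $L^2V_0$ satisfies $\|u(t)\|\le(1-e^{-1/c})\|u^0\|$ for almost every $t$. This is incompatible with (iv). ∎
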